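\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bB}{\mathbb B}
\newcommand{\vC}{\mathcal C}
\newcommand{\vN}{\mathcal N}
\newcommand{\vP}{\mathcal P}
\newcommand{\vR}{\mathcal R}
\newcommand{\la}{\lambda}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title[Large time expansion with complex-valued potential]{A short proof of the large time expansion for the Schr\"odinger equation with complex-valued potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

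\begin{abstract}
We give a short, self-contained proof of Aafarani's large-time expansion of $e^{-itH}$, where $H=-\Delta+V$ on $\R^3$ and $V$ is complex-valued. Positive resonances are allowed, as well as a resonance or an eigenvalue at zero. The proof uses no Jordan chains and a single straight line of integration. It also yields the expansion to every order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behavior as $t\to+\infty$ of the solution $u(t)=e^{-itH}u_0$ of
\[
i\partial_tu=Hu,\qquad u(0)=u_0,\qquad H=-\Delta+V\ \text{ on }\R^3,
\]
where the measurable potential $V$ takes complex values and satisfies
\begin{equation}\label{decay}
|V(x)|\le C\jp{x}^{-\rho},\qquad \jp{x}=(1+|x|^2)^{1/2}.
\end{equation}
Such potentials describe absorption, for instance in the optical model of nuclear scattering.

For real $V$, Jensen and Kato \cite{JK} expanded the resolvent $R(z)=(H-z)^{-1}$ at zero and deduced the expansion of $e^{-itH}$ in weighted spaces. For complex $V$ the resolvent may also be singular at positive energies, called positive resonances or spectral singularities; see \cite{FF}. Goldberg \cite{G} proved dispersive estimates in the absence of resonances. Wang \cite{W} obtained large-time expansions with real resonances for a class of slowly decreasing potentials. The extension of the Jensen--Kato expansion to complex potentials satisfying \eqref{decay}, with positive resonances and a singularity at zero, is the main result of Aafarani \cite[Theorem 2.6]{A}.

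The proof in \cite{A} is the only one we know. It splits the generalized eigenspace of $(-\Delta-\la-i0)^{-1}V$ at $-1$ into Jordan chains, sets up a Grushin problem on that space, and inverts the resulting block matrices by a method of Lidskii. It then approximates $H$ by sectorial operators in order to write $e^{-itH}$ as an integral along a curve that winds around the singularities. This integral is evaluated with cutoffs and generalized functions.

Our aim is to prove the same theorem without these constructions. There are two steps.

First, we write $V=v^2$ with $v$ complex. The operator $\Id+v(-\Delta-z)^{-1}v$ is symmetric for the bilinear form $\int fg$, so its kernel determines its cokernel and generalized eigenvectors play no part. One finite-rank perturbation isolates the singularity of $R(z)$ in a matrix $F$, whose leading coefficient is exactly the matrix assumed to be invertible in \cite{A}. It follows that $(z-\la)R(z)$ is of class $C^m$ up to the boundary, as a function of $z$ if $\la>0$ and of $\sqrt z$ if $\la=0$.

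Second, we subtract the singular terms from $R(z)$, differentiate $m$ times, and invert the Laplace transform on the line $\Im z=1/t$. The integral converges absolutely, and estimating the norm of the integrand finishes the proof.

The tools are classical. The finite-rank inversion is a form of Schmidt's lemma. Its use at thresholds, together with the symmetrized resolvent identity, follows Jensen and Nenciu \cite{JN}; Erdo\u gan and Schlag \cite{ES} applied that method to non-selfadjoint matrix operators. Integrating at distance $1/t$ from the singularities is the basic device of singularity analysis \cite{FO}, and integration by parts on horizontal lines is used for local decay in \cite{R}. The bilinear form $\int fg$ and the hypotheses below come from \cite{W,A}. Our contribution is to combine these tools with the division lemma (Lemma \ref{division}), so that no additional decay of $V$ is required. No result of \cite{A} or \cite{W} is used.

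Section \ref{results} contains the hypotheses and the statements. Section \ref{low} gives the finite-rank reduction and treats zero energy. Positive resonances are treated in Section \ref{positive}, and the main theorem is proved in Section \ref{time}.

\medskip
\paragraph{\textbf{Notation}} We put $\R_+=[0,+\infty[$ and $\C_+=\{\Im z>0\}$. The space $L^{2,s}$ has norm $\|f\|_s=\|\jp{x}^sf\|_{L^2}$, and $\bB_s$ is the space of bounded operators from $L^{2,s}$ to $L^{2,-s}$. We write $(f,g)=\int fg\,dx$, \emph{without complex conjugation}. The transpose $T\tr$ of an operator refers to this form and to the standard bilinear form on $\C^n$. On $\C\setminus\R_+$ we take $\Im\sqrt z>0$ and $z^{j/2}=(\sqrt z)^j$.

\section{Assumptions and formulation of the main results}\label{results}

\subsection{The operator}
Throughout, $m\ge2$ is an integer and
\begin{equation}\label{standing}
\rho>2m+1,\qquad s>m+\tfrac12 .
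\end{equation}
Since $V$ is bounded, $-iH$ generates a strongly continuous semigroup on $L^2$, with $\|e^{-itH}\|\le e^{t\|V\|_\infty}$. Since $V$ is $\Delta$-compact, the spectrum of $H$ in $\C\setminus\R_+$ consists of isolated eigenvalues of finite algebraic multiplicity. Let $\sigma_d^+(H)$ be the set of those with $\Im z\ge0$, and let $\Pi_z$ denote their Riesz projections.

The free resolvent $R_0(z)=(-\Delta-z)^{-1}$ has the kernel
\[
\frac{e^{ik|x-y|}}{4\pi|x-y|},\qquad k=\sqrt z .
\]
For $\la\ge0$, $R_0(\la)$ means the boundary value from $\C_+$, for which $k=\sqrt\la\ge0$. Fix $\sigma\in\,]\frac12,\rho-\frac12[$ and set
\[
\vN(\la)=\{\psi\in L^{2,-\sigma}:\ \psi+R_0(\la)V\psi=0\}.
\]
By Lemma \ref{kernel} below, this space is finite-dimensional and independent of $\sigma$. Moreover, $\Ker H$ is the subspace of $\vN(0)$ on which $\int V\psi=0$.

\begin{defi}
A number $\la>0$ is an \emph{outgoing positive resonance} if $\vN(\la)\ne\{0\}$. Zero is a \emph{resonance} if $\vN(0)\ne\Ker H$. Zero is a singularity of the \emph{first kind} if it is a resonance but not an eigenvalue, of the \emph{second kind} if it is an eigenvalue but not a resonance, and of the \emph{third kind} if it is both. It is \emph{regular} if $\vN(0)=\{0\}$.
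\end{defi}

When zero is a resonance, we fix $\phi\in\vN(0)$ with $\int V\phi=2\sqrt\pi$.

\subsection{Hypotheses}
We keep the labels of \cite{A}.

\medskip\noindent
\textbf{Hypothesis (H1).} The form $(\cdot,\cdot)$ is non-degenerate on $\Ker H$. (There is no condition if $\Ker H=\{0\}$.)

\medskip\noindent
\textbf{Hypothesis (H3).} There are finitely many outgoing positive resonances $\la_1,\dots,\la_N$. For each of them, the form
\[
B_\la(\psi,\psi')=\iint e^{i\sqrt\la|x-y|}\,V(x)\psi(x)\,V(y)\psi'(y)\,dx\,dy
\]
is non-degenerate on $\vN(\la)$.

\medskip
Hypothesis (H2) of \cite{A}, which concerns the third kind, is (H1) together with a condition on Jordan chains. We do not need it.

A non-degenerate symmetric form on a finite-dimensional complex space has an orthonormal basis. We may therefore define
\begin{align}
\vP_0&=\sum_j(\cdot,\psi_j)\psi_j,&&\{\psi_j\}\text{ a basis of }\Ker H,&&(\psi_j,\psi_l)=\delta_{jl},\label{P0}\\
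\vP(\la)&=\sum_j(\cdot,\psi_j)\psi_j,&&\{\psi_j\}\text{ a basis of }\vN(\la),&&B_\la(\psi_j,\psi_l)=8\pi i\sqrt\la\,\delta_{jl}.\label{Pla}
\end{align}

\subsection{Main results}
Let $\Omega_\delta=\{\xi\in\C_+:|\xi|<\delta\}$. We say that a Banach space valued function $f(\xi)$ belongs to $\vC^p$ if, for some $\delta>0$, it is holomorphic on $\Omega_\delta$ and its derivatives of order at most $p$ extend continuously to $\overline{\Omega}_\delta$. This class is stable under products, and under inversion when $f(0)$ is invertible. By Taylor's formula, every $f\in\vC^p$ can be written as
\begin{equation}\label{taylor}
f=P+r,\qquad P\text{ a polynomial},\ \deg P\le p,\qquad r^{(l)}(\xi)=o(|\xi|^{p-l})\quad(0\le l\le p).
\end{equation}

\begin{thm}\label{thmzero}
Assume \eqref{standing} and $(H1)$. Then $k\mapsto k^2R(k^2)\in\bB_s$ belongs to $\vC^m$. Consequently, as $z\to0$ in $\C\setminus\R_+$,
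\begin{equation}\label{expzero}
R(z)=\sum_{j=-2}^{m-2}z^{j/2}\vR_j+\widetilde R(z),\qquad \widetilde R^{(l)}(z)=o(|z|^{\frac m2-1-l})\quad(0\le l\le m).
\end{equation}
Here $\vR_{-2}=-\vP_0$. Moreover, $\vR_{-1}=0$ if zero is regular, $\vR_{-1}=i(\cdot,\phi)\phi$ if zero is of the first kind, and $\vR_{-1}=-i\vP_0VG_3V\vP_0$ if zero is of the second kind, where $G_3$ has the kernel $|x-y|^2/24\pi$.
\end{thm}

\begin{thm}\label{thmpos}
Assume \eqref{standing} and $(H3)$, and let $\la$ be an outgoing positive resonance. Then $\xi\mapsto\xi R(\la+\xi)\in\bB_s$ belongs to $\vC^m$, and its value at $0$ is $\vP(\la)$.
\end{thm}

The main theorem follows from these two.

\begin{thm}\label{main}
Assume \eqref{standing}, $(H1)$ and $(H3)$. Then $\sigma_d^+(H)$ is a finite set $\{z_1,\dots,z_p\}$. Put
\[
T(t)=e^{-itH}-\sum_{j=1}^pe^{-itH}\Pi_{z_j}+\sum_{j=1}^Ne^{-it\la_j}\vP(\la_j).
\]
As $t\to+\infty$ we have, in the norm of $\bB_s$,
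\begin{equation}\label{exptime}
T(t)=\sum_{j=-2}^{m-2}c_j\,t^{-1-j/2}\,\vR_j+o(t^{-m/2}),\qquad c_j=\frac{e^{i\pi(j-2)/4}}{\Gamma(-j/2)},
\end{equation}
where $c_j=0$ for even $j\ge0$. In particular:
\begin{enumerate}
\item[$(a)$] If zero is of the first kind, $\rho>5$ and $s>5/2$, then
\[
T(t)=(i\pi)^{-1/2}(\cdot,\phi)\phi\;t^{-1/2}+o(t^{-1}).
\]
\item[$(b)$] If zero is of the second or third kind, $\rho>7$ and $s>7/2$, then
\[
T(t)=\vP_0-i(i\pi)^{-1/2}\vR_{-1}\,t^{-1/2}-(4i\pi)^{-1/2}\vR_1\,t^{-3/2}+o(t^{-3/2}).
\]
If only $\rho>5$ and $s>5/2$, then $T(t)=\vP_0-i(i\pi)^{-1/2}\vR_{-1}\,t^{-1/2}+o(t^{-1})$.
\end{enumerate}
\end{thm}

\begin{rem}
Statements $(a)$ and $(b)$ contain \cite[Theorem 2.6]{A}, with the same conditions on $\rho$ and $s$. The operators $\vP_0$, $\vP(\la_j)$ and $\vR_j$ are those of \cite{A}, because they are the coefficients of the same resolvent expansions. For $\rho>5$, the remainder $o(t^{-1/2})$ of \cite{A} is improved to $o(t^{-1})$. The rank-one operator in $(a)$ is printed as $\langle\cdot,\phi\rangle\phi$ in that theorem; it should be read as $\langle\cdot,\bar\phi\rangle\phi=(\cdot,\phi)\phi$, as in \cite[Theorem 2.2]{A}. Note also that the constant term $\vP_0$ is present for the third kind as well as for the second.
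\end{rem}

\section{Resolvent expansions at low energies}\label{low}

Decreasing $s$ only strengthens the statements, so we assume from now on that $s\le\rho/2$. Choose a measurable function $v$ with $v^2=V$. Multiplication by $v$ is bounded from $L^2$ to $L^{2,s}$ and from $L^{2,-s}$ to $L^2$. Put
\[
A(z)=\Id+vR_0(z)v\quad\text{on }L^2,\qquad\text{so that}\quad A(z)\tr=A(z).
\]
If $z\notin\R_+$ and $A(z)$ is invertible, then $z$ is in the resolvent set of $H$ and
\begin{equation}\label{BS}
R(z)=R_0(z)-R_0(z)\,v\,A(z)^{-1}v\,R_0(z),
\end{equation}
as one checks by applying $H-z$ on either side.

\subsection{Preliminaries}
We use the elementary bounds
\begin{equation}\label{conv}
\int\frac{\jp{y}^{-2\tau}}{|x-y|^2}\,dy\le
\begin{cases}C,&\tau>1/2,\\ C\jp{x}^{-2},&\tau>3/2.\end{cases}
\end{equation}
The first lemma is well known \cite{Ag,JK}. We include a proof for completeness; part (ii) adapts the usual argument for the cut-off resolvent, as in \cite[Section 3.1]{DZ}.

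\begin{lem}\label{free}
Let $q\ge1$ be an integer and $\tau>q+\frac12$.
\begin{enumerate}
\item[(i)] The function $k\mapsto R_0(k^2)\in\bB_\tau$ is holomorphic on $\C_+$. Its derivatives of order at most $q$ extend continuously to $\overline\C_+$, and its values are compact.
\item[(ii)] $\|R_0^{(j)}(z)\|_{\bB_\tau}\le C|z|^{-(j+1)/2}$ for $0\le j\le q$, $|z|\ge1$ and $z\notin\R_+$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The kernel of $\partial_k^jR_0(k^2)$ is $i^j|x-y|^{j-1}e^{ik|x-y|}/4\pi$. For $j\le q$, the function $\jp{x}^{-\tau}|x-y|^{j-1}\jp{y}^{-\tau}$ is in $L^2(\R^6)$: use \eqref{conv} if $j=0$, and $|x-y|\le2\jp{x}\jp{y}$ otherwise. Dominated convergence gives (i) in the Hilbert--Schmidt norm.

(ii) With $S(t)=\cos(t\sqrt{-\Delta})$, we have $kR_0(k^2)=i\int_0^\infty e^{ikt}S(t)\,dt$ for $k\in\C_+$. Let $f$ and $g$ be supported in $\{|x|\le a\}$ and $\{|x|\le b\}$, with $1\le a\le b$. By Huygens' principle, $S(t)f$ is supported in the shell $\Sigma_t=\{||x|-t|\le a\}$. Since $\int\|g\|_{L^2(\Sigma_t)}^2dt\le2a\|g\|_0^2$, the Cauchy--Schwarz inequality gives
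\[
\int_0^\infty t^j|(S(t)f,g)|\,dt\le(2b)^j\|f\|_0\int_0^{2b}\|g\|_{L^2(\Sigma_t)}\,dt\le C(ab)^{j+\frac12}\|f\|_0\|g\|_0 .
\]
The case $a\ge b$ follows by symmetry. Split general $f,g\in L^{2,\tau}$ over dyadic annuli and sum, using $\tau>j+\frac12$. This shows that $\partial_k^j\big(kR_0(k^2)\big)$ is bounded in $\bB_\tau$. Hence $\partial_k^jR_0(k^2)=O(|k|^{-1})$ for $|k|\ge1$, and (ii) follows from $\partial_z=(2k)^{-1}\partial_k$.
\end{proof}

\begin{lem}\label{kernel}
Let $\la\ge0$. Every $\psi\in\vN(\la)$ is $O(\jp{x}^{-1})$, and $\psi\mapsto v\psi$ is an isomorphism from $\vN(\la)$ onto the finite-dimensional space $\Ker A(\la)$. Moreover,
\[
\Ker H=\vN(0)\cap L^2=\Big\{\psi\in\vN(0):\int V\psi=0\Big\}.
\]
\end{lem}

\begin{proof}
Let $g\in L^{2,\tau}$. By \eqref{conv} and the Cauchy--Schwarz inequality, $R_0(\la)g$ is bounded if $\tau>1/2$, and is $O(\jp{x}^{-1})$ if $\tau>3/2$. Applying these two facts in turn to $\psi=-R_0(\la)V\psi$ proves the first claim. Then $v\psi\in\Ker A(\la)$, and $e\mapsto-R_0(\la)ve$ is the inverse map. The kernel is finite-dimensional because $A(\la)-\Id$ is compact.

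For $\la=0$ the equation reads $\widehat\psi(\eta)=-|\eta|^{-2}\widehat{V\psi}(\eta)$. For $\psi\in L^2$ this is equivalent to $H\psi=0$. For $\psi\in\vN(0)$ the function $\widehat{V\psi}$ is Lipschitz and square integrable, so $\psi\in L^2$ exactly when $\widehat{V\psi}(0)=0$.
\end{proof}

Dividing by $\xi^\nu$ normally costs $\nu$ derivatives. Part (ii) of the next lemma shows that it costs none for a product of two vanishing factors.

\begin{lem}\label{division}
Let $\nu\in\{1,2\}$.
\begin{enumerate}
\item[(i)] If $h\in\vC^{m+\nu}$ is $O(|\xi|^\nu)$, then $\xi^{-\nu}h\in\vC^m$.
\item[(ii)] If $f,g\in\vC^m$ are both $O(|\xi|^\nu)$, then $\xi^{-\nu}fg\in\vC^m$, for any bounded bilinear product.
\end{enumerate}
\end{lem}

\begin{proof}
Only the point $\xi=0$ needs attention. Apply \eqref{taylor}. Since $\nu\le m$, the Taylor polynomials of $h$, $f$ and $g$ are divisible by $\xi^\nu$. In (i), the remainder $r$ satisfies $(\xi^{-\nu}r)^{(l)}=o(|\xi|^{m-l})$, which tends to zero for $l\le m$. In (ii), write $f=P+r$ and $g=Q+r'$. Then
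\[
\xi^{-\nu}fg=(\xi^{-\nu}P)\,g+r\,(\xi^{-\nu}Q)+\xi^{-\nu}rr'.
\]
The first two terms are in $\vC^m$. The $l$-th derivative of the third is $o(|\xi|^{2m-\nu-l})$, which again tends to zero for $l\le m$.
\end{proof}

\subsection{Reduction to a matrix}
The reduction is the same at every energy $\la\ge0$. We use the local variable $\xi$ given by
\[
z=\xi^2\quad\text{if }\la=0,\qquad\qquad z=\la+\xi\quad\text{if }\la>0 .
\]
By Lemma \ref{free}, $R_0(z)\in\bB_s$ and $A(z)$ belong to $\vC^m$ as functions of $\xi$.

\begin{prop}\label{reduction}
Let $\psi_1,\dots,\psi_n$ be a basis of $\vN(\la)$. If $n=0$, then $R(z)$ belongs to $\vC^m$. If $n\ge1$, there are functions $R^\flat(\xi)\in\bB_s$, $\Psi(\xi):\C^n\to L^{2,-s}$ and a symmetric $n\times n$ matrix $F(\xi)$, all in $\vC^m$, with the following properties.
\begin{enumerate}
\item[$(a)$] The columns of $\Psi(0)$ are $\psi_1,\dots,\psi_n$. If $\xi\in\C_+$ is small and $F(\xi)$ is invertible, then $R(z)$ exists and
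\begin{equation}\label{formula}
R(z)=R^\flat-\Psi F^{-1}\Psi\tr .
\end{equation}
\item[$(b)$] For $\nu=1$, and also for $\nu=2$ when $\la=0$ and $\psi_j,\psi_l\in L^2$, we have $\xi^{-\nu}F_{jl}\in\vC^m$ and
\begin{equation}\label{FM}
F_{jl}=M_{jl}+O(|\xi|^{2\nu}),\qquad M_{jl}:=\big(V\psi_j,[R_0(z)-R_0(\la)]V\psi_l\big).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
If $n=0$, then $A(\la)$ is invertible by the Fredholm alternative, and \eqref{BS} applies.

Let $n\ge1$, and let $U:\C^n\to L^2$ have the columns $v\psi_j$. They are linearly independent, so we can choose $W:\C^n\to L^2$ with $W\tr U=\Id$. Put
\[
B=A(z)+WW\tr,\qquad D=A(z)U=v\,[R_0(z)-R_0(\la)]\,vU .
\]
The symmetric operator $B(0)$ is invertible. Indeed, suppose that $B(0)f=0$. Applying $U\tr$ gives $W\tr f=0$, since $U\tr A(\la)=0$. Hence $A(\la)f=0$, so $f=Uc$ with $c=W\tr f=0$. The Fredholm alternative now applies, and thus $B^{-1}\in\vC^m$.

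Set $F=\Id-W\tr B^{-1}W$. If $F$ is invertible, direct multiplication shows that $A=B-WW\tr$ has the inverse
\[
A^{-1}=B^{-1}+B^{-1}WF^{-1}W\tr B^{-1}.
\]
Inserting this in \eqref{BS} gives \eqref{formula}, with
\[
R^\flat=R_0(z)-R_0(z)vB^{-1}vR_0(z),\qquad\Psi=-R_0(z)vB^{-1}W .
\]
From $BU=D+W$ we get $B^{-1}W=U-B^{-1}D$. Therefore
\begin{equation}\label{key}
\Psi=-R_0(z)v\,(U-B^{-1}D),\qquad F=(B^{-1}W)\tr D=U\tr D-D\tr B^{-1}D .
\end{equation}
Since $D(0)=0$ and $-R_0(\la)V\psi_j=\psi_j$, this proves $(a)$.

Let $D_j$ be the columns of $D$. By \eqref{key},
\[
F_{jl}=M_{jl}-(D_j,B^{-1}D_l),\qquad M_{jl}=(v\psi_j,D_l).
\]
We always have $D_j=O(|\xi|)$. If $\la=0$, then $D_j'(0)=\frac{i}{4\pi}v\int V\psi_j$, so $D_j=O(|\xi|^2)$ when $\psi_j\in L^2$. In both cases of $(b)$, then, $D_j$, $D_l$ and $M_{jl}$ are $O(|\xi|^\nu)$. This gives \eqref{FM}, and Lemma \ref{division}(ii) gives $\xi^{-\nu}(D_j,B^{-1}D_l)\in\vC^m$.

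Finally, $V\psi_j=O(\jp{x}^{-\rho-1})$ belongs to $L^{2,\tau}$ for all $\tau<\rho-\frac12$, and $\rho-\frac12>2m+\frac12\ge m+\frac52$. Lemma \ref{free}(i) with $q=m+2$ shows that $M_{jl}\in\vC^{m+2}$. By Lemma \ref{division}(i), $\xi^{-\nu}M_{jl}\in\vC^m$.
\end{proof}

We now prove Theorem \ref{thmzero}, so that $\la=0$ and $\xi=k$. The expansion \eqref{expzero} follows from $k^2R(k^2)\in\vC^m$ by \eqref{taylor} and $\partial_z=(2k)^{-1}\partial_k$. The regular case is the case $n=0$ of Proposition \ref{reduction}. In the other cases we use
\begin{equation}\label{lead1}
\lim_{k\to0}k^{-1}F_{jl}=\frac{i}{4\pi}\int V\psi_j\int V\psi_l ,
\end{equation}
which follows from \eqref{FM} and the formula for the kernel of $R_0$.

\subsection{Zero singularity of the first kind}
Here $n=1$, and we take $\psi_1=\phi$. The function $F/k$ is in $\vC^m$ and equals $i$ at $0$, by \eqref{lead1}. Hence $kF^{-1}\in\vC^m$. By \eqref{formula}, $kR(k^2)$ belongs to $\vC^m$ and equals $i(\cdot,\phi)\phi$ at $0$.

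\subsection{Zero singularity of the second kind}
Let $\psi_j,\psi_l\in\Ker H$ and $z<0$. Since $V\psi_j=\Delta\psi_j$, we have $R_0(z)V\psi_j=-\psi_j-zR_0(z)\psi_j$, while $R_0(0)V\psi_j=-\psi_j$. The same holds for $\psi_l$. Hence
\[
M_{jl}=-z\,(V\psi_j,R_0(z)\psi_l)=z\,\big(\psi_j+zR_0(z)\psi_j,\psi_l\big).
\]
As $z\uparrow0$, $zR_0(z)\to0$ strongly in $L^2$. By Proposition \ref{reduction}$(b)$,
\begin{equation}\label{lead2}
\lim_{k\to0}k^{-2}F_{jl}=(\psi_j,\psi_l).
\end{equation}

For the second kind, take the basis in \eqref{P0}. Then $F/k^2\in\vC^m$ equals $\Id$ at $0$, so $k^2F^{-1}\in\vC^m$. By \eqref{formula}, $k^2R(k^2)$ belongs to $\vC^m$ and equals $-\vP_0$ at $0$.

To find $\vR_{-1}$, note that $\Psi=\Psi(0)+O(|k|^2)$ by \eqref{key}, because $\int V\psi_j=0$ and $D=O(|k|^2)$. By \eqref{FM}, $k^{-2}F_{jl}=\delta_{jl}-ik(V\psi_j,G_3V\psi_l)+O(|k|^2)$. Substituting in \eqref{formula} gives $\vR_{-1}=-i\vP_0VG_3V\vP_0$.

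\subsection{Zero singularity of the third kind}
Take $\psi_1=\phi$, followed by the basis in \eqref{P0}. By Proposition \ref{reduction}$(b)$, \eqref{lead1} and \eqref{lead2},
\[
F=\begin{pmatrix}ka&k\beta\tr\\ k\beta&k^2G\end{pmatrix},\qquad a,\beta,G\in\vC^m,\quad a(0)=i,\quad\beta(0)=0,\quad G(0)=\Id .
\]
By Lemma \ref{division}(ii), $Q=G-a^{-1}k^{-1}\beta\beta\tr$ belongs to $\vC^m$, and $Q(0)=\Id$. Block inversion gives
\[
k^2F^{-1}=\begin{pmatrix}k/a&0\\0&0\end{pmatrix}+\begin{pmatrix}-\beta\tr/a\\ \Id\end{pmatrix}Q^{-1}\begin{pmatrix}-\beta/a&\Id\end{pmatrix}.
\]
This is in $\vC^m$ and equals $\operatorname{diag}(0,\Id)$ at $0$. So again $k^2R(k^2)$ belongs to $\vC^m$ and equals $-\vP_0$ at $0$. Theorem \ref{thmzero} is proved.\qed

\section{Resolvent expansions near positive resonances}\label{positive}

\begin{proof}[Proof of Theorem \ref{thmpos}]
Apply Proposition \ref{reduction} with $z=\la+\xi$ and the basis in \eqref{Pla}. The operator $R_0'(\la)$ has the kernel $ie^{i\sqrt\la|x-y|}/(8\pi\sqrt\la)$. Hence $F/\xi\in\vC^m$ satisfies
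\[
\lim_{\xi\to0}\xi^{-1}F_{jl}=\frac{i}{8\pi\sqrt\la}\,B_\la(\psi_j,\psi_l)=-\delta_{jl}.
\]
So $\xi F^{-1}\in\vC^m$. By \eqref{formula}, $\xi R(\la+\xi)$ belongs to $\vC^m$ and equals $\Psi(0)\Psi(0)\tr=\vP(\la)$ at $0$.
\end{proof}

\section{Large-time expansion of the semigroup}\label{time}

We assume the hypotheses of Theorem \ref{main} and put $\la_0=0$.

\begin{prop}\label{remainder}
The set $\sigma_d^+(H)=\{z_1,\dots,z_p\}$ is finite. The function
\[
r(z)=R(z)-\sum_{j=1}^pR(z)\Pi_{z_j}-\sum_{j=1}^N\frac{\vP(\la_j)}{z-\la_j}-\sum_{j=-2}^{m-2}z^{j/2}\vR_j
\]
is holomorphic on $\C_+$. For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that
\begin{equation}\label{bound}
\|r^{(m)}(z)\|_{\bB_s}\le\varepsilon\sum_{j=0}^N|z-\la_j|^{-1-m/2}+C_\varepsilon\jp{z}^{-3/2},\qquad z\in\C_+ .
\end{equation}
\end{prop}

\begin{proof}
For large $|z|$, Lemma \ref{free}(ii) shows that $A(z)$ is invertible and that the $j$-th derivative of $A(z)^{-1}$ is $O(|z|^{-j/2})$ for $j\le m$. By \eqref{BS}, $R(z)$ exists and
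\begin{equation}\label{high}
R^{(m)}(z)=O(|z|^{-(m+1)/2})=O(|z|^{-3/2}).
\end{equation}
Thus $\sigma_d^+(H)$ is bounded. It does not accumulate at any point of $\R_+$, by Theorems \ref{thmzero} and \ref{thmpos} and the case $n=0$ of Proposition \ref{reduction}. Hence it is finite.

The function $R(z)\Pi_{z_j}$ is the principal part of $R(z)$ at $z_j$; it is rational and vanishes at infinity. So $r$ is holomorphic near every point of $\overline\C_+\setminus\R_+$. The case $n=0$ of Proposition \ref{reduction} shows that $r^{(m)}$ is also bounded near every $\la>0$ other than $\la_1,\dots,\la_N$. At infinity, the $m$-th derivatives of the subtracted terms are $O(|z|^{-1-m/2})$, so $r^{(m)}(z)=O(|z|^{-3/2})$ by \eqref{high}.

Near $0$ we have $r^{(m)}(z)=o(|z|^{-1-m/2})$, by \eqref{expzero}. Near $\la_j>0$, Theorem \ref{thmpos} and \eqref{taylor} give $r^{(m)}(z)=o(|z-\la_j|^{-1})$. These bounds and compactness imply \eqref{bound}.
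\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let
\[
E(t)=T(t)-\sum_{j=-2}^{m-2}c_jt^{-1-j/2}\vR_j .
\]
For $\Im z$ large, the identity $i\int_0^\infty e^{itz}(it)^mX(t)\,dt=Y^{(m)}(z)$ holds, in the strong sense, for each of the following pairs:
\[
\begin{array}{c|cccc}
X(t)&e^{-itH}&e^{-itH}\Pi_{z_j}&-e^{-it\la_j}&c_j\,t^{-1-j/2}\\[2pt]\hline
\rule{0pt}{11pt}Y(z)&R(z)&R(z)\Pi_{z_j}&(z-\la_j)^{-1}&z^{j/2}
\end{array}
\]
The first three follow by differentiating $R(z)=i\int_0^\infty e^{itz}e^{-itH}dt$ and its scalar version. The last follows from $\int_0^\infty e^{itz}t^{b-1}dt=\Gamma(b)(-iz)^{-b}$ with $b=m-j/2>0$; for even $j\ge0$ both sides vanish.

Fix $f,g\in L^{2,s}$. The function $w(t)=(it)^m(E(t)f,g)$ is continuous on $[0,+\infty[$ and grows at most exponentially. By the table,
\[
i\int_0^\infty e^{itz}w(t)\,dt=(r^{(m)}(z)f,g)\qquad\text{for }\Im z\text{ large}.
\]
By \eqref{bound}, the right side is integrable on horizontal lines in $\C_+$. Fourier inversion therefore gives, for large $\gamma$ and all $t>0$,
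\[
w(t)=\frac1{2\pi i}\int_{\Im z=\gamma}e^{-itz}\,(r^{(m)}(z)f,g)\,dz .
\]
By Cauchy's theorem and \eqref{bound}, this integral has the same value for every $\gamma>0$. Choose $\gamma=1/t$, so that $|e^{-itz}|=e$. Taking the supremum over unit vectors $f,g\in L^{2,s}$ and using \eqref{bound}, we obtain
\[
t^m\|E(t)\|_{\bB_s}\le\frac e{2\pi}\int_\R\|r^{(m)}(x+i/t)\|_{\bB_s}\,dx\le C\varepsilon\,t^{m/2}+C_\varepsilon',
\]
where $C$ does not depend on $\varepsilon$. Hence $\limsup_{t\to+\infty}t^{m/2}\|E(t)\|_{\bB_s}\le C\varepsilon$ for every $\varepsilon>0$. This proves \eqref{exptime}.

Finally,
\[
c_{-2}=-1,\qquad c_{-1}=-i(i\pi)^{-1/2},\qquad c_0=0,\qquad c_1=-(4i\pi)^{-1/2}.
\]
Statements $(a)$ and $(b)$ are the cases $m=2$ and $m=3$ of \eqref{exptime}, with the coefficients given by Theorem \ref{thmzero}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. Aafarani, \emph{Large time behavior of solutions to Schr\"odinger equation with complex-valued potential}, arXiv:1910.03681 (2019). Theorem numbers refer to this version.

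\bibitem{Ag} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2} (1975), 151--218.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, Graduate Studies in Mathematics 200, Amer. Math. Soc., 2019.

\bibitem{ES} M. B. Erdo\u gan and W. Schlag, \emph{Dispersive estimates for Schr\"odinger operators in the presence of a resonance and/or an eigenvalue at zero energy in dimension three: II}, J. Anal. Math. \textbf{99} (2006), 199--248.

\bibitem{FF} J. Faupin and N. Frantz, \emph{Spectral decomposition of some non-self-adjoint operators}, Ann. H. Lebesgue \textbf{6} (2023), 1115--1167.

\bibitem{FO} P. Flajolet and A. Odlyzko, \emph{Singularity analysis of generating functions}, SIAM J. Discrete Math. \textbf{3} (1990), 216--240.

\bibitem{G} M. Goldberg, \emph{A dispersive bound for three-dimensional Schr\"odinger operators with zero energy eigenvalues}, Comm. Partial Differential Equations \textbf{35} (2010), 1610--1634.

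\bibitem{JK} A. Jensen and T. Kato, \emph{Spectral properties of Schr\"odinger operators and time-decay of the wave functions}, Duke Math. J. \textbf{46} (1979), 583--611.

\bibitem{JN} A. Jensen and G. Nenciu, \emph{A unified approach to resolvent expansions at thresholds}, Rev. Math. Phys. \textbf{13} (2001), 717--754; erratum, \textbf{16} (2004), 675--677.

\bibitem{R} J. Royer, \emph{Low frequency asymptotics and local energy decay for the Schr\"odinger equation}, arXiv:2110.08081.

\bibitem{W} X. P. Wang, \emph{Gevrey estimates of the resolvent and sub-exponential time-decay of solutions}, arXiv:1704.04436.

\end{thebibliography}

\end{document}
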